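\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\opnorm}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gp}{\mathrm{GP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Full replica symmetry breaking and optimization in the $\ell_p$-Gaussian-Grothendieck problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $2<p<\infty$, Chen and Sen expressed the limiting maximum of a Gaussian quadratic form on the unit $\ell_p$-sphere through a sup-inf formula of Parisi type. We reduce this formula to a single minimization and show that the minimizer exists and is unique. For every $p$, the minimizer exhibits full replica symmetry breaking: its order parameter is continuous and strictly increasing on an interval ending at the top overlap. For all sufficiently large finite $p$, there is no overlap gap at all, and a $(1-\eps)$-optimizer can be found with $O(n^2)$ operations. We also prove, for every $2<p<\infty$, that there are exponentially many nearly orthogonal near optimizers.
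\end{abstract}

\tableofcontents

\section{Introduction and main results}

Given an $n\times n$ matrix $A$, the $\ell_p$-Grothendieck problem asks for the maximum of $\la Ax,x\ra$ over the unit $\ell_p$-ball. When $2<p<\infty$, its worst-case approximability is known exactly. The threshold between polynomial time and NP-hardness is the factor $(\e|z|^p)^{2/p}$, where $z$ is standard Gaussian \cite{GRSW,KNS}. This factor grows linearly in $p$.

Chen and Sen \cite{CS} studied the case where the input is a matrix $G_n$ with i.i.d.\ standard Gaussian entries. Set
\[
\gp_{n,p}=n^{2/p-3/2}\max_{\|x\|_p=1}\la G_nx,x\ra,\qquad \opnorm{x}_p=n^{-1/p}\|x\|_p .
\]
Their main result for $2<p<\infty$ \cite[Theorems 1.5, 1.6 and 1.9]{CS} says that almost surely, for all $v,b>0$,
\begin{equation}\label{CS}
L_{p,v}(b):=\lim_{n\to\infty}\max_{\opnorm{x}_2^2=v}\Bigl(\frac{\la G_nx,x\ra}{n^{3/2}}-b\opnorm{x}_p^p\Bigr)=\inf_{\lambda,\gamma}\Bigl(\Psi(0,0)-\lambda v-\int_0^vs\gamma(s)ds\Bigr)
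\end{equation}
and
\begin{equation}\label{CS2}
\gp_p:=\lim_{n\to\infty}\gp_{n,p}=\frac p2\Bigl(\frac p2-1\Bigr)^{2/p-1}b^{2/p}\Bigl(\sup_{v>0}L_{p,v}(b)\Bigr)^{1-2/p}.
\end{equation}
Here $\lambda\in\R$, the function $\gamma$ is a nonnegative nondecreasing step function, and $\partial_s\Psi=-\partial_{xx}\Psi-\gamma(\partial_x\Psi)^2$ with $\Psi(v,x)=\sup_r(rx+\lambda r^2-b|r|^p)$. This result was later extended to vector spins by Dominguez \cite{Dom} and to non-Gaussian entries by Sawhney and Sellke \cite{SS}; see \cite{RX} for heavy tails. To our knowledge, the structure of the optimal order parameter $\gamma$ has not been determined for any $2<p<\infty$.

This structure is what matters for algorithms. At $p=\infty$, which is the Sherrington-Kirkpatrick (SK) model, the algorithms of Montanari \cite{Mon} and of El Alaoui, Montanari and Sellke \cite{EMS} reach the optimum if the order parameter is strictly increasing, a condition known as \emph{no overlap gap}. Auffinger, Chen and Zeng \cite{ACZ} showed that the SK order parameter has infinitely many points of increase at zero temperature. The absence of gaps was proved recently by Lopatto \cite{Lop} at positive temperature, and then by H.-B.~Chen \cite{HBC} at zero temperature; see also \cite{OAI}. For finite $p$, Chen and Sen asked for an efficient algorithm, and for a proof that there are exponentially many nearly orthogonal near optimizers \cite[Section 13, Questions 3 and 2]{CS}. We answer the first question for all large $p$ and the second for all $2<p<\infty$.

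\medskip
\noindent{\bf General Notation.} We write $\mathcal M_\eps$ for the set of $x$ with $\|x\|_p=1$ and $\la G_nx,x\ra\ge(1-\eps)\max_{\|y\|_p=1}\la G_ny,y\ra$, and we put $H_n(x)=\la G_nx,x\ra/(\sqrt2n^{3/2})$. Let $\mathcal U$ be the set of nonnegative, nondecreasing, right-continuous and integrable functions on $[0,1)$. For $\gamma\in\mathcal U$, $\supp\gamma$ is the support in $[0,1)$ of the measure with distribution function $\gamma$. The letter $K$ denotes positive constants that may change from line to line.

\subsection{Main result: the order parameter}

For $\lambda\in\R$ and $\gamma\in\mathcal U$, let $\Phi=\Phi_{\lambda,\gamma}$ be the solution, constructed in Section \ref{sec:pde}, of
\begin{equation}\label{pde}
\partial_t\Phi=-\tfrac12\bigl(\partial_{xx}\Phi+\gamma(t)(\partial_x\Phi)^2\bigr),\qquad (t,x)\in[0,1)\times\R,
\end{equation}
with boundary condition
\[
\Phi(1,x)=f_\lambda(x):=\sup_{r\in\R}\Bigl(rx+\frac{\lambda r^2}2-\frac{|r|^p}p\Bigr).
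\]
For $\lambda\ge0$, define
\[
\chi(t)=\lambda+\int_t^1\gamma(s)ds,\qquad \bar\chi=\int_0^1\chi(t)dt=\lambda+\int_0^1s\gamma(s)ds,\qquad\theta=\frac p{3p-4},
\]
and
\begin{equation}\label{Su}
S=4\theta\,\Phi_{\lambda,\gamma}(0,0),\qquad u=\frac S{2\bar\chi},\qquad\mathcal P_p(\lambda,\gamma)=\frac{S^{3/2-2/p}}{2\sqrt{\bar\chi}},
\end{equation}
with $\mathcal P_p(0,0)=\infty$. The first theorem removes the supremum from \eqref{CS2} and identifies the order parameter of the model.

\begin{theorem}\label{thm1}
Let $2<p<\infty$. Then
\[
\gp_p=\min_{\lambda\ge0,\,\gamma\in\mathcal U}\mathcal P_p(\lambda,\gamma).
\]
The minimizer $(\lambda_p,\gamma_p)$ is unique and $\lambda_p>0$. With $u$ and $S$ evaluated at the minimizer, almost surely,
\begin{equation}\label{selfoverlap}
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\sup_{x\in\mathcal M_\eps}\bigl|n^{2/p-1}\|x\|_2^2-uS^{-2/p}\bigr|=0.
\end{equation}
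\end{theorem}

The central result of the paper describes $\gamma_p$.

\begin{theorem}[Full replica symmetry breaking]\label{thm2}
The following statements hold.
\begin{itemize}
\item[$(i)$] For every $2<p<\infty$, there is $q_p\in[0,1)$ such that $\gamma_p$ is continuous and strictly increasing on $[q_p,1)$. As $t\uparrow1$, we have $\gamma_p(t)\to\infty$ and $\gamma_p(t)=O((1-t)^{-1/2})$.
\item[$(ii)$] There is $p_0<\infty$ such that for every $p\in[p_0,\infty)$, one can take $q_p=0$.
\end{itemize}
\end{theorem}

\subsection{Main result: near optimizers}

\begin{theorem}\label{thm3}
Let $p\in[p_0,\infty)$, or more generally let $2<p<\infty$ be such that $\gamma_p$ is strictly increasing. For every $\eps>0$, there is an algorithm that takes $G_n$ as input, performs at most $K(p,\eps)n^2$ operations, and returns a point of $\mathcal M_\eps$ with probability tending to one.
\end{theorem}

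As in \cite{Mon}, we count real arithmetic operations and evaluations of fixed functions, which here depend only on $p$ and $\eps$.

\begin{theorem}\label{thm4}
Let $2<p<\infty$ and $\eps>0$. There is $K>0$ such that, with probability at least $1-Ke^{-n/K}$, the set $\mathcal M_\eps$ contains at least $e^{n/K}$ points, any two of which satisfy $|\la x,y\ra|\le\eps\|x\|_2\|y\|_2$.
\end{theorem}

\begin{remark}\rm
We expect that $q_p=0$ for every $2<p<\infty$, but we do not prove this. The constant $p_0$ comes from a compactness argument and is not explicit. For $2<p<p_0$, Theorem \ref{thm3} remains conditional.
\end{remark}

\section{Overview of the paper}

\subsection{Proof sketch for Theorem \ref{thm2}}

Write $B,C,D,F$ for the first four $x$-derivatives of $\Phi$. Let $X$ be the optimal diffusion and $\Gamma(t)=\e B(t,X_t)^2$. If $\gamma_p$ equals a constant $m$ on an interval, optimality forces $\Gamma'$ to have an interior maximum at some time $t$. There,
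\begin{equation}\label{bad}
\e C^2\ge u,\qquad\e\bigl[D^2-2mC^3\bigr]=0,\qquad\e\bigl[F^2-12mCD^2+6m^2C^4\bigr]\le0,
\end{equation}
with all functions evaluated at $(t,X_t)$. For the SK model, Lopatto \cite{Lop} showed that the last two relations are incompatible. His proof uses that $C$ is log-concave and that $(D/C)^2-2mC$ increases with $|x|$. These properties are lost for finite $p$, because $f_\lambda''$ decays only like $|x|^{-(p-2)/(p-1)}$.

We recover an Ising structure locally. Since $\lambda_p>0$, the boundary condition has a corner at the origin. Near that corner, at spatial scale $\sqrt{1-t}$, the solution resembles one with boundary condition a multiple of $|x|$. This holds when $t\to1$ with $p$ fixed, and uniformly in $t$ when $p\to\infty$. However, $X_t$ lies near the corner with vanishing probability, so we must show that this rare event dominates the expectations in \eqref{bad}.

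Two estimates give this. The first is the strict inequality $\e f_\lambda''(X_1)^2<u$, which shows that the corner carries a positive share of $\e C^2$. The second is the a priori bound $\gamma_p(t)\le K(1-t)^{-1/2}$, uniform for large $p$, which makes the rescaled problems compact. With them, \eqref{bad} passes to the limit and contradicts Lopatto's inequality.

\subsection{Organization}

Section \ref{sec:pde} collects facts about \eqref{pde}, and Section \ref{sec:thm1} proves Theorem \ref{thm1}. Section \ref{sec:ising} gives the version of Lopatto's inequality that is used in Section \ref{sec:thm2} to prove Theorem \ref{thm2}. Theorem \ref{thm3} is proved in Section \ref{sec:thm3} by the incremental message passing scheme of \cite{Mon,EMS}. Theorem \ref{thm4} is proved in Section \ref{sec:thm4} by Chatterjee's method for disorder chaos \cite{Cha}. Open questions are in Section \ref{sec:open}, and Appendix \ref{app} contains the regularity proofs.

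\section{The Parisi PDE}\label{sec:pde}

\subsection{Regularity and compactness}

Let $\mathcal K$ be the set of even convex functions on $\R$ whose derivative is concave on $(0,\infty)$. This is a convex cone, closed under finite pointwise limits. Call $h\in\mathcal K$ \emph{regular} if it is smooth and its derivatives of positive order are bounded. Every $h\in\mathcal K$ is a pointwise limit of regular elements. Indeed, one caps $|h'|$ at a large level and convolves with a narrow Gaussian, which keeps the measure $h''$ symmetric and unimodal.

Call $f\in\mathcal K$ \emph{admissible} if it is nonconstant and $|f'(x)|\le K_0(1+|x|^\alpha)$ for some $K_0$ and $\alpha\in(0,1)$. On $(0,\infty)$, $f_\lambda'$ is the inverse of the positive branch of the convex function $r\mapsto r^{p-1}-\lambda r$. So $f_\lambda$ is admissible, and for $\lambda\ge0$,
\[
r_0:=f_\lambda'(0+)=\lambda^{1/(p-2)}.
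\]

\begin{lemma}\label{compact}
If $U_k\in\mathcal K$, the measures $e^{-U_k}dx/\int_{-1}^1e^{-U_k}$ converge vaguely along a subsequence, either to $\delta_0$ or to $e^{-U}dx$ with $U\in\mathcal K$.
\end{lemma}

\begin{proof}
Assume $U_k(0)=0$. Then $U_k(x)/x^2$ is nonincreasing on $(0,\infty)$. If $U_k(1)$ is bounded along a subsequence, a further subsequence of $U_k$ converges locally uniformly. Otherwise $U_k(\delta)\to\infty$ for all $\delta\in(0,1)$. Since $U_k(2\delta)\ge2U_k(\delta)$, the density is then at most $e^{-U_k(\delta)}/(2\delta)$ on $\{|x|\ge2\delta\}$.
\end{proof}

For an admissible boundary condition $f$ and a step function $\gamma$, equation \eqref{pde} is solved by the Hopf-Cole formula. The next lemma, proved in Appendix \ref{app}, extends the solution by continuity to $\gamma\in\mathcal U$. The description of the density in $(iii)$ follows \cite{Lop}.

\begin{lemma}\label{reg}
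Let $f$ be admissible and $\gamma\in\mathcal U$. Below, $K$ depends only on $K_0$, $\alpha$ and an upper bound for $\int_0^1\gamma$.
\begin{itemize}
\item[$(i)$] $\Phi(t,\cdot)\in\mathcal K$ and $|B|\le K(1+|x|^\alpha)$. On $[0,1)\times\R$, we have $C>0$, and all $x$-derivatives of $\Phi$ are continuous and grow polynomially in $x$, locally uniformly in $t$.
\item[$(ii)$] Suppose that $f_k\to f$ pointwise with common $K_0,\alpha$, and $\gamma_k\to\gamma$ in $L^1$. Then $\Phi_k\to\Phi$ locally uniformly on $[0,1]\times\R$, and all $x$-derivatives converge locally uniformly on $[0,1)\times\R$.
\item[$(iii)$] Let $W$ be a Brownian motion. From any $(t,x)\in[0,1)\times\R$, the equation
\[
dX_s=\gamma(s)B(s,X_s)ds+dW_s
\]
has a unique solution on $[t,1]$, with $\sup|X|\le K(1+|x|+\sup|W|)$ and $X_1\ne0$ almost surely. Started from $(0,0)$, it satisfies
\begin{equation}\label{smallball}
\p(|X_t|\le\delta)\le\delta/\sqrt t,\qquad0<t\le1,
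\end{equation}
and for $0<t<1$, $X_t$ has density $e^{\gamma(t)\Phi(t,\cdot)-U_t}$ with $U_t\in\mathcal K$.
\end{itemize}
\end{lemma}

We shall also use the standard interior gradient estimate \cite[Chapter VII]{Lie}. If $\partial_tv+\frac12\partial_{xx}v+b\,\partial_xv=h$ on $[t,t+\ell^2/2]\times[x-\ell,x+\ell]$, then, with suprema over this cylinder and an absolute constant $K$,
\begin{equation}\label{grad}
\ell|\partial_xv(t,x)|\le K(1+\ell\sup|b|)\bigl(\sup|v|+\ell^2\sup|h|\bigr).
\end{equation}

\subsection{The martingale representation}

We write $\e_{t,x}$ when $X$ starts from $(t,x)$, and $\e=\e_{0,0}$. Put $M_s=B(s,X_s)$ and $\Gamma(s)=\e M_s^2$. Along $X$, It\^o's formula gives
\[
dM=C\,dW,\qquad dC=-\gamma C^2ds+D\,dW,\qquad dD=-3\gamma CD\,ds+F\,dW.
\]
Thus $M$ is a martingale with $M_1=f'(X_1)$, and
\begin{equation}\label{Gamma}
\Gamma'=\e C^2,\qquad\Gamma''=\e[D^2-2\gamma C^3],\qquad\Gamma'''=\e[F^2-12\gamma CD^2+6\gamma^2C^4].
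\end{equation}
The second identity holds in the integrated sense, and the third on open intervals where $\gamma$ is constant.

Now let $f=f_\lambda$. Since $\Phi(s,\cdot)\in\mathcal K$ converges to $f_\lambda$, we have $C(s,x)\to f_\lambda''(x)$ as $s\uparrow1$, locally uniformly in $x\neq0$. By Fatou's lemma,
\begin{equation}\label{Clower}
C(t,x)\ge\e_{t,x}\Bigl[f_\lambda''(X_1)+\int_t^1\gamma(s)C(s,X_s)^2ds\Bigr].
\end{equation}
The following formula is of the kind introduced by Mourrat \cite{Mou}; see \cite{CGKLM} for the Ising model at zero temperature.

\begin{lemma}\label{mart}
Let $\xi$ range over the $L^p$ functions of $(W_s-W_t)_{t\le s\le1}$, and let $\xi_s$ be its conditional expectation at time $s$. Then
\[
\Phi_{\lambda,\gamma}(t,x)=\max_\xi\e\Bigl[\xi(x+W_1-W_t)+\frac{\lambda\xi^2}2-\frac{|\xi|^p}p+\frac12\int_t^1\gamma(s)\xi_s^2ds\Bigr],
\]
and $\xi=M_1$ is a maximizer. In particular,
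\begin{equation}\label{sandwich}
f_{\chi(t)}(x)\le\Phi_{\lambda,\gamma}(t,x)\le\e f_{\chi(t)}(x+W_1-W_t).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_s=x+\int_t^s\gamma(a)\xi_ada+W_s-W_t$. By It\^o's formula,
\[
\e f_\lambda(Y_1)=\Phi(t,x)+\frac12\int_t^1\gamma(s)\e\bigl[\xi_s^2-(\xi_s-B(s,Y_s))^2\bigr]ds.
\]
Insert $f_\lambda(Y_1)\ge\xi Y_1+\lambda\xi^2/2-|\xi|^p/p$, use $\e\xi\xi_s=\e\xi_s^2$, and drop the last square. Nothing is lost when $\xi=M_1$. The bounds \eqref{sandwich} follow by taking $\xi$ constant and by using $\e\xi_s^2\le\e\xi^2$, respectively.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

Write $\varphi=\Phi_{\lambda,\gamma}(0,0)$. Since $3/2-2/p=1/(2\theta)$, minimizing $\mathcal P_p$ is the same as minimizing $\varphi/\bar\chi^\theta$, where $1/3<\theta<1$. By Lemma \ref{mart} and integration by parts, $\varphi=\max_\xi J_{\lambda,\gamma}(\xi)$ with
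\[
J_{\lambda,\gamma}(\xi)=\e\Bigl[\xi W_1-\frac{|\xi|^p}p\Bigr]+\frac12\chi(0)\xi_0^2+\frac12\int_0^1\chi(s)\,d\e\xi_s^2 .
\]
Hence $\varphi$ is convex in $(\lambda,\gamma)$, and for $\lambda\ge0$,
\begin{equation}\label{coercive}
\varphi\ge\e f_0(W_1)>0,\qquad\varphi\ge f_{\chi(0)}(0)=\Bigl(\frac12-\frac1p\Bigr)\chi(0)^{p/(p-2)}.
\end{equation}

\subsection{Optimality of the minimizer}

The next two lemmas are the analogues of results for the Ising model in \cite{AC,CHL}.

\begin{lemma}
The functional $\mathcal P_p$ has a unique minimizer in $[0,\infty)\times\mathcal U$.
\end{lemma}

\begin{proof}
Along a minimizing sequence, \eqref{coercive} and $\bar\chi\le\chi(0)$ show that $\chi_k(0)$ is bounded and $\bar\chi_k$ is bounded away from zero. The $\chi_k$ are nonnegative, nonincreasing and concave. So a subsequence converges on $(0,1)$ to a function $\chi$ of the same kind, with $\chi(0+)\le\liminf\chi_k(0)$. Let $\lambda=\chi(1-)$ and let $-\gamma$ be the right derivative of $\chi$. Then $\bar\chi_k\to\bar\chi$. Since $s\mapsto\e\xi_s^2$ is continuous, $J_{\lambda,\gamma}(\xi)\le\liminf J_{\lambda_k,\gamma_k}(\xi)$ for each $\xi$. Thus $(\lambda,\gamma)$ is a minimizer.

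Let $c$ be the minimum of $\varphi/\bar\chi^\theta$. The function $\varphi-c\bar\chi^\theta$ is nonnegative and is a sum of two convex functions. Hence $\varphi$ is affine on the segment joining two minimizers. The maximizer $M_1$ at the midpoint therefore maximizes $J$ at both endpoints, and satisfies both Euler-Lagrange equations
\[
|M_1|^{p-2}M_1=W_1+\int_0^1\chi_i\,dM,\qquad i=0,1.
\]
This gives $\int_0^1(\chi_0-\chi_1)^2\Gamma'=0$. As $\Gamma'>0$, we get $\chi_0=\chi_1$.
\end{proof}

From now on $(\lambda,\gamma)$ is the minimizer. By \eqref{Su}, $\varphi=(3/2-2/p)\bar\chi u$. Solving two linear equations gives the following fact, which we use twice:
\begin{equation}\label{scalar}
\begin{gathered}
\text{if }s\mapsto sA'+s^2\bar\chi u/2-s^pS'/p\text{ has maximum $\varphi$ on $(0,\infty)$, attained at $s=1$,}\\
\text{then }A'=\bar\chi u\text{ and }S'=S.
\end{gathered}
\end{equation}

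\begin{lemma}\label{opt}
Let $I(t)=\int_t^1(\Gamma(s)-us)ds$. Then $\Gamma(1)=u$, $I\ge0$, and
\begin{equation}\label{kkt}
I(t)=0,\qquad\Gamma(t)=ut,\qquad\Gamma'(t)\le u\qquad\text{for }t\in\supp\gamma.
\end{equation}
Moreover,
\begin{equation}\label{moments}
\e M_1W_1=\int_0^1\e C(t,X_t)dt=\bar\chi u,\qquad\e|M_1|^p=S,\qquad\lambda u\ge\frac1{(p-1)S^{1-2/p}}.
\end{equation}
\end{lemma}

\begin{proof}
Consider a feasible perturbation $(\lambda+\eps\lambda',\gamma+\eps\gamma')$ with $\eps>0$. By Lemma \ref{mart}, the increase of $\varphi$ is at most $\frac\eps2(\lambda'\Gamma_\eps(1)+\int\gamma'\Gamma_\eps)$. By minimality, it is at least $\frac{\eps u}2(\lambda'+\int s\gamma')+o(\eps)$. Lemma \ref{reg} implies that the perturbed diffusions converge uniformly, and that $\Gamma_\eps\to\Gamma$ boundedly on $[0,1]$. Hence
\[
\lambda'(\Gamma(1)-u)+\int_0^1\gamma'(s)(\Gamma(s)-us)ds\ge0.
\]
The directions $(1,0)$, $(0,1_{[t,1)})$ and $\pm(\lambda,\gamma)$ give
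\begin{equation}\label{slack}
\Gamma(1)\ge u,\qquad I\ge0,\qquad\lambda(\Gamma(1)-u)+\int I\,d\gamma=0.
\end{equation}
So $I$ attains its minimum $0$ at each point of $\supp\gamma$. Since $I\in C^2([0,1))$ and $I'(0)=0$, \eqref{kkt} follows.

The last identity in \eqref{slack} says that $\lambda\Gamma(1)+\int\gamma\Gamma=\bar\chi u$. Applying \eqref{scalar} to $s\mapsto J_{\lambda,\gamma}(sM_1)$, and using $dM=C\,dW$, gives the equalities in \eqref{moments}.

For $t\in\supp\gamma$, integration by parts and \eqref{kkt} yield $\int_t^1s(\Gamma'(s)-u)ds=\Gamma(1)-u\ge0$. Integrating in $d\gamma(t)$ gives $\int s\gamma\Gamma'\ge u\int s\gamma$. Then by \eqref{Clower},
\[
\bar\chi u=\int_0^1\e C(t,X_t)dt\ge\e f_\lambda''(X_1)+u\int_0^1s\gamma(s)ds.
\]
Thus $\lambda u\ge\e f_\lambda''(X_1)$. Since $f_\lambda''(X_1)=((p-1)|M_1|^{p-2}-\lambda)^{-1}$, Jensen's inequality gives the last part of \eqref{moments}. In particular $\lambda>0$, and so $\Gamma(1)=u$ by \eqref{slack}.
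\end{proof}

\subsection{Identification of the limit}

Put $A_n(x)=H_n(x)/\opnorm{x}_2$. For $v>0$, apply \eqref{CS} on the sphere $\opnorm{x}_2=1$ with $b=\sqrt2v^{(p-1)/2}/p$. The function $\sqrt{v/2}\,\Psi(s,\sqrt2x)$ is a solution $\Phi$ of \eqref{pde}, with both parameters multiplied by $\sqrt{2/v}$. Therefore, almost surely,
\begin{equation}\label{fixedv}
\lim_{n\to\infty}\max_{\opnorm{x}_2^2=v}\Bigl(A_n(x)-\frac{\opnorm{x}_p^p}p\Bigr)=\inf_{\lambda'\in\R,\,\gamma'\in\mathcal U}\Bigl(\Phi_{\lambda',\gamma'}(0,0)-\frac v2\Bigl(\lambda'+\int_0^1s\gamma'(s)ds\Bigr)\Bigr).
\end{equation}
The convergence is locally uniform in $v>0$, because the maximum in \eqref{CS} is convex in $b$. Choosing $(\lambda',\gamma')=(\lambda,\gamma)$, we obtain, uniformly for $\opnorm{x}_2$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{upper}
A_n(x)+\frac{\bar\chi}2\opnorm{x}_2^2-\frac1p\opnorm{x}_p^p\le\varphi+o(1).
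\end{equation}

\noindent{\bf Lower bound.} By Lemmas \ref{mart} and \ref{opt}, for any $(\lambda',\gamma')$,
\[
\Phi_{\lambda',\gamma'}(0,0)-\frac u2\Bigl(\lambda'+\int s\gamma'\Bigr)\ge\bar\chi u-\frac Sp+\frac12\int I\,d\gamma'\ge\varphi-\frac{\bar\chi u}2.
\]
So the maximizers $x_n$ in \eqref{fixedv} with $v=u$ asymptotically attain equality in \eqref{upper}. Applying \eqref{upper} to $sx_n$, and \eqref{scalar} to subsequential limits, we get $A_n(x_n)\to\bar\chi u$ and $\opnorm{x_n}_p^p\to S$. Hence
\begin{equation}\label{value}
\gp_p\ge\sqrt2\,\bar\chi u^{3/2}S^{-2/p}=\mathcal P_p(\lambda,\gamma).
\end{equation}

\noindent{\bf Upper bound.} Take a point of $\mathcal M_{1/2}$ and rescale it to a vector $x$ with $\opnorm{x}_p^p=S$. Then $\opnorm{x}_2\le S^{1/p}$. Also $\opnorm{x}_2$ is bounded below, since eventually $H_n(x)\le K\opnorm{x}_2^2$. The arithmetic-geometric mean inequality and \eqref{upper} give
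\[
\frac32\bigl(\bar\chi H_n(x)^2\bigr)^{1/3}\le\frac{A_n(x)}2+\frac{A_n(x)}2+\frac{\bar\chi}2\opnorm{x}_2^2\le\varphi+\frac Sp+o(1)=\frac32\bar\chi u+o(1).
\]
Thus $H_n(x)\le\bar\chi u^{3/2}+o(1)$, and \eqref{value} is an equality. For points of $\mathcal M_\eps$, both inequalities become equalities as $n\to\infty$ and then $\eps\downarrow0$. The three summands must then all tend to $\bar\chi u/2$, which proves \eqref{selfoverlap}.\qed

\section{An inequality for the Ising boundary condition}\label{sec:ising}

The shape inequalities and the positivity argument in this section are due to Lopatto \cite{Lop}; see \cite{HBC} for zero temperature. We need them for measures that may be infinite and need not be the law of the diffusion, so we give a complete proof.

\begin{proposition}\label{cross}
Let $\Phi$ solve \eqref{pde} with $\gamma\in\mathcal U$ and $\Phi(1,x)=r|x|$, where $r>0$. Evaluate $\Phi,B,C,D,F$ at time $0$, and let $0\le m\le\gamma(0)$. Let $\nu$ be $\delta_0$, or $e^{m\Phi-U}dx$ with $U\in\mathcal K$. Then
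\[
\int(D^2-2mC^3)d\nu=0\quad\Longrightarrow\quad\int(F^2-12mCD^2+6m^2C^4)d\nu>0.
\]
\end{proposition}

By scaling, we may take $r=1$. Primes denote $x$-derivatives in this section. Set
\[
y=-D/C,\qquad j=y'/2-mC,\qquad\zeta=yj-2j'.
\]

\begin{lemma}\label{shape}
We have $j\ge0$ and $\zeta\ge0$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
By Lemma \ref{reg}$(ii)$, it suffices to treat the boundary condition $\beta^{-1}\log\cosh\beta x$ and a step function $\gamma\le\beta$. We run time backward, letting $m$ follow the current value of $\gamma$, and lower $m$ to its given value at the end. Initially, with $m=\beta$, we have $j=\zeta=0$. Lowering $m$ by $\delta$ adds $\delta C\ge0$ to $j$ and $3\delta yC\ge0$ to $\zeta$.

On an interval where $m$ is constant, let $s$ be backward time and $\mathcal L=\partial_s-\frac12\partial_{xx}-(mB-y)\partial_x$. From \eqref{pde}, $\mathcal LB=yC$ and $\mathcal Ly=2myC$. Also $\mathcal L(v')=(\mathcal Lv)'-(2j+mC)v'$ for any $v$. Since $j=(y/2-mB)'$, we find
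\[
\mathcal Lj=-(2j+mC)j,\qquad\mathcal L(j')=mCyj-(6j+2mC)j',\qquad\mathcal L\zeta=3yj^2-(5j+mC)\zeta.
\]
On $[0,\infty)$ we have $y\ge0$, and $\zeta$ vanishes at $0$. So the maximum principle preserves both signs, provided that $y$ and its derivatives are bounded.

This boundedness follows from the estimates $C\ge e^{-2\beta|x|}/K$ and $|\partial_x^k\Phi|\le K_ke^{-2\beta|x|}$ for $k\ge2$, which persist through each Hopf-Cole step. Indeed, if $h$ is the datum of a step and $x\ge0$, the derivatives of order $k\ge2$ are linear combinations of joint cumulants of $h'-1,h'',h''',\dots$ at $x+\sqrt sz$. These cumulants are taken under a tilt of the standard Gaussian $z$ with density between $e^{-K(1+|z|)}$ and $e^{K(1+|z|)}$. This gives the upper bounds, and $C$ is at least the tilted mean of $h''$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{cross}]
The inequality $\zeta\ge0$ says that $\sqrt C\,j$ is nonincreasing on $[0,\infty)$. If $\nu=\delta_0$, the hypothesis forces $m=0$. If $m=0$, then $j(0)>0$. Otherwise $j\equiv0$ and $C$ is a positive constant, which is impossible as $B$ is bounded. So $F(0)=-2C(0)j(0)\neq0$, and the conclusion holds.

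Let $m>0$. Replacing $\Phi$ by $m\Phi$, we may assume $m=1$. Take $U(0)=0$ and work on $[0,\infty)$. Define
\[
\rho=e^{\Phi-U},\quad P=B-U',\quad w=\rho C^2,\quad\phi=y^2-2C,\quad q=(y'-y^2)^2-12Cy^2+6C^2.
\]
Let $\la\cdot\ra$ be the normalized average with weight $w$, and $\bar\phi=\la\phi\ra$. We must show that $\bar\phi=0$ implies $\la q\ra>0$.

Since $y'=2j+2C$, we have $y\ge2B\ge2P$, the function $\phi$ is strictly increasing, and $C$ decays at least exponentially. Further, $y'\le KC^{-1/2}$. Integrating $(y^2)'\le K(C^{-1/2})'$ and $B\le y/2$, we get
\begin{equation}\label{dom}
y^2+j+|\phi|\le KC^{-1/2},\qquad|q|\le K/C,\qquad w\le KC^{3/2}.
\end{equation}

Suppose first that $U$ is regular, with no assumption on $\bar\phi$. All boundary terms below vanish, at zero by parity and at infinity by \eqref{dom}. With $R=C^2\phi$, we have $R'+yR=C^2(2yy'+4Cy-y^3)$. Differentiating once more gives
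\[
C^2q=\tfrac12(R'+yR)'+R(2j-C)+C^2y\zeta.
\]
Multiply by $\rho$ and integrate by parts to get
\begin{equation}\label{id1}
\la q\ra=\la\phi\Theta+y\zeta\ra,\qquad\Theta:=\tfrac12(P^2+P'-yP)+2j-C.
\end{equation}
The same integration by parts with $C^2$ in place of $R$ gives $\la\Theta\ra=\bar\phi+\la j\ra$. Direct differentiation gives
\begin{equation}\label{id2}
\Theta'=j(y-P)+(y/2-P)U''-\tfrac12U'''-\zeta\ge\tfrac12jy-\zeta.
\end{equation}

Let $T(x)=w(x)^{-1}\int_x^\infty w(\phi-\bar\phi)$. Then $T(0)=0$, and $T>0$ on $(0,\infty)$ as $\phi$ is strictly increasing. We claim that $T\le y$. We have $(w(y-T))'=w(h-\bar\phi)$, where $h=2j-y(y-P)$ satisfies
\[
h'=2j'-y'(y-P)-y(2j+C+U'')\le yj-2yj\le0.
\]
Thus $w(y-T)$ first increases and then decreases. It vanishes at $0$ and at infinity, which proves the claim.

Since $\la(\phi-\bar\phi)\Theta\ra=\la T\Theta'\ra$, \eqref{id1} and \eqref{id2} give
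\[
\la q\ra\ge\bar\phi\bigl(\bar\phi+\la j\ra\bigr)+\tfrac12\la Tjy\ra.
\]
By approximation, \eqref{dom} and Fatou's lemma, this holds for every $U\in\mathcal K$.

Now let $\bar\phi=0$. It remains to exclude $j\equiv0$. In that case, $-w'\ge\frac32yw$ would give $2\la C\ra=\la y'\ra\ge\frac32\la y^2\ra=3\la C\ra$, which is false.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

Throughout, $(\lambda,\gamma)=(\lambda_p,\gamma_p)$ and $f=f_\lambda$. Recall that $|M_1|\ge r_0>0$.

\subsection{The contribution of the corner}

\begin{lemma}\label{strict}
For every $2<p<\infty$, the function $\gamma$ is unbounded and $\e f''(X_1)^2<u$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is bounded. By Lemma \ref{reg}$(iii)$, there is $L$ with $\p(1/4\le|X_t|\le L)\ge1/2$ for all $t\in[1/2,1)$. As $U_t$ increases with $|x|$, the density of $X_t$ is at least $1/K$ on $[-1/4,1/4]$. For $\delta<1/4$,
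\[
\Gamma'(t)\ge\frac1K\int_0^\delta C(t,x)^2dx\ge\frac{B(t,\delta)^2}{K\delta},\qquad\lim_{t\uparrow1}B(t,\delta)\ge r_0.
\]
Hence $\Gamma'(t)\to\infty$. Since $\Gamma(1)=u$, this makes $I(t)<0$ near $1$, a contradiction.

Next, let $Y=f''(X_1)$ and let $Y_t$ be its conditional expectation at time $t$. By \eqref{Clower}, $C(s,X_s)\ge Y_s$. Substituting this back into \eqref{Clower} gives
\[
C(t,X_t)\ge Y_t+\gamma(t)(1-t)Y_t^2.
\]
Because $r_0>0$, $Y=((p-1)|M_1|^{p-2}-\lambda)^{-1}$ is a Lipschitz function of $M_1$. So for $t\in\supp\gamma$,
\[
\e(Y-Y_t)^2\le K\e(M_1-M_t)^2=Ku(1-t).
\]
Together with \eqref{kkt}, these bounds give
\[
u\ge\Gamma'(t)\ge\e Y^2+(1-t)\bigl(2\gamma(t)(\e Y)^3-Ku\bigr).
\]
The last term is positive at a support point where $\gamma(t)$ is large enough.
\end{proof}

\subsection{An a priori bound on the order parameter}

We prove the two parts of the theorem together, along a sequence of exponents $p=p_k$ of one of two kinds:
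\[
\text{(A)}\ \ p_k\text{ is constant};\qquad\qquad\text{(B)}\ \ 4\le p_k\to\infty.
\]
The index $k$ is usually suppressed and taken large. Constants do not depend on $k$, and limits are taken as $k\to\infty$.

Comparison with $(\lambda,\gamma)=(1,0)$ gives $\varphi\le K\bar\chi^\theta$. With \eqref{coercive} and \eqref{moments}, this yields
\begin{equation}\label{apriori}
\chi(0)\le K,\qquad1/K\le u,S\le K,\qquad\lambda\ge1/(Kp).
\end{equation}
In particular, $r_0$ has a positive limit $r_\infty$, equal to $1$ in case (B). For $c\in[\lambda,\chi(0)]$ and $x>0$, the number $r_*=f_c'(x)$ solves $r_*^{p-2}=c+x/r_*$. Therefore
\begin{equation}\label{fc}
r_0\le r_*\le K(1+x^{1/(p-1)}),\qquad f_c''(x)\le\frac1{(p-2)r_*^{p-2}}\le K\omega(x),
\end{equation}
where
\[
\omega(x):=\frac1{1+p\min(|x|,1)}.
\]
In case (B), $r_*\to1$ uniformly for bounded $x$.

\begin{lemma}\label{var}
Let $a\in[0,1)$, $\tau=1-a$, $m=\gamma(a)$ and $V(x)=\Var_{a,x}(M_1)$. For $x>0$,
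\[
B(a,x)\ge r_0\tanh(mr_0x),\qquad V(x)\le K(1+x)^2\bigl(\tau\omega(x)+e^{-3mr_0x/2}\bigr).
\]
\end{lemma}

\begin{proof}
For $t\ge a$, \eqref{Clower} gives $C(t,x)\ge m\Var_{t,x}(M_1)\ge m(r_0^2-B(t,x)^2)$. By ODE comparison, $B(t,x)\ge r_0\tanh(mr_0x)$. Consequently $1-\tanh(mr_0X_t)$ is a supermartingale until $X$ hits zero, and
\[
\pi:=\p_{a,x}(M_1<0)\le2e^{-2mr_0x}.
\]

Put $c=\chi(a)$, $r_*=f_c'(x)$, $\kappa=r_*^{p-2}\ge c$, and
\[
d(r)=f_c(x)-rx-cr^2/2+r^p/p.
\]
Then $d(r_*)=0$ and $d'(r)=r(r^{p-2}-\kappa)+(\kappa-c)(r-r_*)$. For $r\ge r_*$, this is at least $(p-2)\kappa(r-r_*)$. For $r_0\le r\le r_*$, let $z=(p-2)\log(r_*/r)\le\log(\kappa/\lambda)$. Then
\[
\kappa-r^{p-2}=\kappa(1-e^{-z})\ge\kappa ze^{-z/2}\ge(p-2)\sqrt{\kappa\lambda}\,(r_*-r)/r_*.
\]
By \eqref{apriori} and \eqref{fc}, we conclude that
\[
(r-r_*)^2\le Kr_*\sqrt{\omega(x)}\,d(r)\qquad\text{for all }r\ge r_0.
\]

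Lemma \ref{mart} and the lower bound in \eqref{sandwich} give $\e_{a,x}d(|M_1|)\le\e_{a,x}(M_1-r_*)(W_1-W_a)$. Let $\delta^2=\e_{a,x}(|M_1|-r_*)^2$. Since
\[
|M_1-r_*|\le\bigl||M_1|-r_*\bigr|+2r_*1_{\{M_1<0\}},
\]
H\"older's inequality yields $\delta^2\le Kr_*\sqrt{\tau\omega(x)}\,(\delta+r_*\pi^{3/4})$. Hence $\delta^2\le Kr_*^2(\tau\omega(x)+\pi^{3/4})$. Finally, $V(x)\le2\delta^2+8r_*^2\pi$.
\end{proof}

\begin{proposition}\label{rate}
In both cases, $\gamma(t)\le K(1-t)^{-1/2}$ for all $t\in[0,1)$.
\end{proposition}

\begin{proof}
Otherwise, along a subsequence, there are times $a$ such that $m=\gamma(a)$ and $\tau=1-a$ satisfy $m^2\tau\to\infty$. Moving $a$ to the left, we may assume $a\in\supp\gamma$. Since $m\tau\le\chi(0)\le K$, we have $\tau\to0$ and $m\to\infty$. By Lemma \ref{opt},
\begin{equation}\label{two}
\e V(X_a)=u\tau,\qquad\e C(a,X_a)^2\le u.
\end{equation}

Write the density of $X_a$ as $e^{m(\Phi(a,x)-\Phi(a,0))}g(x)$, with $g$ nonincreasing in $|x|$. As $C(a,\cdot)$ is also nonincreasing on $[0,\infty)$, the Chebyshev and Cauchy-Schwarz inequalities give
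\[
u\ge\int_0^{1/m}C^2g\ge m^2B(a,1/m)^2\int_0^{1/m}g.
\]
By Lemma \ref{var}, $\int_0^{1/m}g\le K/m^2$.

There is a fixed $\delta_0>0$ with $B(a,\delta_0)\le5r_0/4$. In case (A), this is because $B(a,\delta_0)\to f'(\delta_0)$. In case (B), it follows from $B(a,1)\le f'(\e_{a,1}|X_1|)\to1$. Splitting at $|X_a|=\delta_0$, we get
\begin{equation}\label{flip}
\e(1+|X_a|)^2e^{-3mr_0|X_a|/2}\le K\int_0^\infty e^{-mr_0x/4}g(x)dx+Ke^{-m/K}\le\frac K{m^2}=o(\tau).
\end{equation}

In case (B), Lemma \ref{var}, \eqref{two} and \eqref{flip} give $u\le K\e(1+|X_a|)^2\omega(X_a)+o(1)$. The right side tends to zero by \eqref{smallball} and the moment bounds on $X$. This contradicts \eqref{apriori}.

In case (A), $V(x)/\tau\to f''(x)^2$ locally uniformly in $x\ne0$. To see this, stop $dM=C\,dW$ when $X$ first moves by $|x|/2$. Up to that time $C$ is uniformly close to $f''(X)$, and the probability of stopping before time $1$ is $O(e^{-x^2/(K\tau)})$. Use this limit on $\{\delta\le|X_a|\le1/\delta\}$, and Lemma \ref{var} with \eqref{flip} on the complement. Letting $k\to\infty$ and then $\delta\downarrow0$ in \eqref{two} gives $u\le\e f''(X_1)^2$. This contradicts Lemma \ref{strict}.
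\end{proof}

\subsection{Rescaling at the corner}

\begin{proposition}\label{nobad}
There is no sequence $t=t_k\in(0,1)$, with $t_k\to1$ in case {\rm(A)}, along which \eqref{bad} holds with $m=\gamma(t)$.
\end{proposition}

\begin{proof}
Suppose there is one, and let $\ell=\sqrt{1-t}$.

\smallskip
\noindent{\bf The limit.} The function
\[
\hat\Phi(s,x)=\ell^{-1}\bigl(\Phi(t+\ell^2s,\ell x)-f(0)\bigr)
\]
solves \eqref{pde} with $\hat\gamma(s)=\ell\gamma(t+\ell^2s)$. By Proposition \ref{rate}, $\hat\gamma(s)\le K(1-s)^{-1/2}$. Along a subsequence, $\hat\gamma\to\gamma_\infty\in\mathcal U$ in $L^1$ and $\hat m:=\ell m\to m_\infty\le\gamma_\infty(0)$. By \eqref{fc}, the boundary conditions are admissible with common $K_0,\alpha$ and converge to $r_\infty|x|$. Let $\Phi_\infty$ be the solution with these limiting data. By Lemma \ref{reg}$(ii)$, the functions
\[
\hat C(x)=\ell C(t,\ell x),\qquad\hat D(x)=\ell^2D(t,\ell x),\qquad\hat F(x)=\ell^3F(t,\ell x)
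\]
converge locally uniformly to the derivatives $C_\infty,D_\infty,F_\infty$ of $\Phi_\infty(0,\cdot)$. In particular, $\hat C\le\hat C(0)\le K$.

Let $\mu=\p(|X_t|\le\ell)$, and let $\nu_k$ be the law of $X_t/\ell$ divided by $\mu$. By Lemmas \ref{compact} and \ref{reg}$(iii)$, we may assume that $\nu_k$ converges vaguely to a measure $\nu$, which is $\delta_0$ or $e^{m_\infty\Phi_\infty(0,\cdot)-U}dx$ with $U\in\mathcal K$. On $\{|x|\ge1\}$, the density of $\nu_k$ is at most $Ke^{K|x|^{1+\alpha}}$. Hence, for any constant $K_1$,
\[
\eta(L):=\sup_k\int_{|x|>L}e^{-x^2/K_1}d\nu_k
\]
is finite and tends to zero as $L\to\infty$.

\smallskip
\noindent{\bf Bounds away from the corner.} Let $s\in[t,t+\ell^2/2]$ and $c=\chi(s)$. By \eqref{fc}, the measure $f_c''$ consists of an atom of size at most $K$ at the origin and a density at most $K\omega$. So \eqref{sandwich} gives, for $x>0$,
\[
0\le\Phi(s,x)-f_c(x)\le\int\ell e^{-(x-z)^2/(2\ell^2)}f_c''(dz)\le K\ell e^{-x^2/(8\ell^2)}+K\ell^2\omega(x).
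\]
Since $C(s,\cdot)$ is nonincreasing, $(x/3)^2C(s,x)\le\Phi(s,x)-2\Phi(s,2x/3)+\Phi(s,x/3)$. Thus
\[
C(s,x)\le K\ell^{-1}e^{-x^2/(72\ell^2)}+K\omega(x),\qquad|x|\ge\ell.
\]
Apply \eqref{grad} to $v=C$, with $b=\gamma B$ and $h=-\gamma C^2$. For $|x|\ge2\ell$, we have $\ell|b|\le K(1+|x|)$ and $\ell^2|h|\le KC$ on the cylinder. So, for a suitable $K_1$,
\begin{equation}\label{tail}
C(t,x)+\ell|D(t,x)|\le K\ell^{-1}e^{-x^2/(K_1\ell^2)}+K(1+|x|)\omega(x),\qquad|x|\ge2\ell.
\end{equation}
In case (A), we may also apply \eqref{grad} to $C$ minus the constant $f''(x)$. This gives
\begin{equation}\label{local}
C(t,x)\to f''(x),\qquad\ell D(t,x)\to0,\qquad\text{locally uniformly in }x\neq0.
\end{equation}

\smallskip
\noindent{\bf The corner dominates.} We claim that there is $\sigma>0$ such that for all $L\ge2$,
\begin{align}
\e\bigl[C^2;|X_t|>L\ell\bigr]&\le K\mu\ell^{-2}\eta(L)+u-\sigma+o(1),\label{t1}\\
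\e\bigl[\ell^2D^2+\ell C^3;|X_t|>L\ell\bigr]&\le K\mu\ell^{-2}\eta(L)+o(1).\label{t2}
\end{align}
Note that $\ell C^3\le KC^2$. The Gaussian term in \eqref{tail} contributes at most $K\mu\ell^{-2}\eta(L)$ to each expectation.

In case (B), the other term contributes $K\e[(1+|X_t|)^2\omega(X_t)^2;|X_t|>\ell]$, which tends to zero. Indeed, $\omega\le K/p$ on this event if $t\le1/2$, and \eqref{smallball} applies if $t>1/2$. As $u\ge1/K$, the claim follows.

In case (A), use \eqref{local} on $\{\delta\le|X_t|\le1/\delta\}$ and \eqref{tail} on the complement. There, the contribution of the second term of \eqref{tail} tends to zero with $\delta$, uniformly in $k$. The claim follows with $\sigma=u-\e f''(X_1)^2$, which is positive by Lemma \ref{strict}.

Now $\e[C^2;|X_t|\le2\ell]\le K\mu\ell^{-2}$. So \eqref{t1} and the first relation in \eqref{bad} give $\ell^2\le K\mu$. Multiplying \eqref{t2} by $\ell^2/\mu$, we obtain
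\[
\lim_{L\to\infty}\limsup_{k\to\infty}\int_{|x|>L}(\hat D^2+\hat C^3)d\nu_k=0.
\]
Since $\hat C\le K$, the $\nu_k$-integrals of $\hat D^2$, $\hat C^3$ and $\hat C\hat D^2$ converge to the corresponding $\nu$-integrals. The last two relations in \eqref{bad} are invariant under the rescaling. Using Fatou's lemma for the terms $\hat F^2$ and $\hat C^4$, we get
\[
\int(D_\infty^2-2m_\infty C_\infty^3)d\nu=0,\qquad\int(F_\infty^2-12m_\infty C_\infty D_\infty^2+6m_\infty^2C_\infty^4)d\nu\le0.
\]
This contradicts Proposition \ref{cross}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
The behavior of $\gamma$ as $t\uparrow1$ is given by Lemma \ref{strict} and Proposition \ref{rate}.

Let $(a,b)$ be a maximal open interval on which $\gamma$ equals a constant $m$. Since $\gamma$ is unbounded, $b<1$ and $b\in\supp\gamma$. If $m=0$, then $a=0$ and $\Gamma''=\e D^2>0$ on $(0,b)$, because $B(t,\cdot)$ is strictly increasing and sublinear. This is incompatible with $\Gamma(0)=0$, $\Gamma(b)=ub$ and $\Gamma'(b)\le u$. So $m>0$ and $a\in\supp\gamma$.

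By \eqref{kkt}, $\Gamma'$ has average $u$ on $[a,b]$ and is at most $u$ at both endpoints. It therefore attains its maximum at some $t\in(a,b)$. By \eqref{Gamma}, \eqref{bad} holds at $t$.

For fixed $p$, Proposition \ref{nobad} in case (A) shows that such intervals cannot accumulate at $1$. So $\gamma$ is strictly increasing on some $[q_p,1)$. Case (B) shows that there is no such interval when $p$ is large.

Finally, $\Gamma(t)=ut$ on $[q_p,1)$. By \eqref{Gamma}, $\gamma=\e D^2/(2\e C^3)$ almost everywhere on this interval. The right side is continuous and $\gamma$ is right-continuous, so the identity holds throughout $[q_p,1)$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:thm3}

Let $A=(G_n+G_n^T)/\sqrt{2n}$, so that $H_n(x)=\la Ax,x\ra/(2n)$. We use state evolution in the following form \cite[Proposition 2.1]{Mon}. Let $h_0=1$ and let $h_k:\R^k\to\R$ be smooth with bounded derivatives. Applying functions coordinatewise and writing $h^k=h_k(z^1,\dots,z^k)\in\R^n$, define
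\[
z^{k+1}=Ah^k-\sum_{j=1}^kb_{kj}h^{j-1},\qquad b_{kj}=\frac1n\sum_{i=1}^n\partial_jh_k(z_i^1,\dots,z_i^k).
\]
Then the empirical law of $(z_i^1,\dots,z_i^k)$ converges in probability, in the $2$-Wasserstein distance, to the centered Gaussian law with $\e Z_{j+1}Z_{l+1}=\e h_j(Z)h_l(Z)$.

Since $\gamma$ is strictly increasing, \eqref{kkt} gives $\Gamma'\equiv u$. By \eqref{moments}, the process $\sigma_t=C(t,X_t)/\sqrt u$ and the variable $\xi=\int_0^1\sigma\,dW=M_1/\sqrt u$ satisfy
\[
\e\sigma_t^2=1,\qquad\int_0^1\e\sigma_t\,dt=\bar\chi\sqrt u,\qquad\e|\xi|^p=Su^{-p/2}.
\]

Fix $\eta>0$, and write $Z_k=\sqrt N(W_{k/N}-W_{(k-1)/N})$. By the density of simple adapted processes, we can choose $N\ge1/\eta$ and bounded smooth functions $a_k=a_k(Z_1,\dots,Z_{k-1})$, with bounded derivatives, such that
\[
\e a_k^2=1,\qquad\int_0^1\e(a_{\lceil Nt\rceil}-\sigma_t)^2dt\le\eta^2.
\]
The normalization $\e a_k^2=1$ at most doubles the approximation error, because $\e\sigma_t^2=1$. Choose also an odd bounded smooth function $\psi$, with bounded derivatives, such that $\e\psi(Z_1)^2=1$ and $\e(\psi(Z_1)-Z_1)^2\le\eta^2$.

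Run the iteration with $h_k=a_k\psi(Z_k)$ for $1\le k\le N$. Under independent standard Gaussians, $h_0,\dots,h_N$ are orthonormal. By induction, the state evolution variables are indeed independent standard Gaussians. With $c_\psi=\e Z_1\psi(Z_1)$, we have $b_{kj}\to c_\psi\e a_k\,1_{\{j=k\}}$. Hence, for $1\le j,k\le N$, in probability,
\[
\frac1n\la h^j,Ah^k\ra\to c_\psi\bigl(\e a_j\,1_{\{j=k+1\}}+\e a_k\,1_{\{k=j+1\}}\bigr).
\]
The vector $x=N^{-1/2}\sum_{k=1}^Nh^k$ therefore satisfies
\[
H_n(x)\to\frac{c_\psi}N\sum_{k=2}^N\e a_k=\bar\chi\sqrt u+O(\eta).
\]
Its empirical law converges to that of $N^{-1/2}\sum_ka_k\psi(Z_k)$, which is within $2\eta$ of $\xi$ in $L^2$.

Let $\hat x$ be obtained by clipping the coordinates of $x$ to $[-L,L]$, and return $\hat x/\|\hat x\|_p$. Let $n\to\infty$, then $\eta\downarrow0$, and then $L\to\infty$. In this limit, $\opnorm{x-\hat x}_2\to0$ and $\opnorm{\hat x}_p^p\to Su^{-p/2}$. The operator norm of $A$ is at most $3$ with high probability, so
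\[
\frac{\sqrt2H_n(\hat x)}{\opnorm{\hat x}_p^2}\to\sqrt2\,\bar\chi u^{3/2}S^{-2/p}=\gp_p.
\]
Suitable fixed $L$ and $\eta$ thus give a point of $\mathcal M_\eps$ with probability tending to one. The cost is $N$ matrix-vector products and $O(n^2)$ further operations.\qed

\section{Proof of Theorem \ref{thm4}}\label{sec:thm4}

We discretize the ball, bound high moments of the overlap by Chatterjee's method \cite{Cha}, and then resample the disorder as in \cite{Cha,CHL}. Call an event \emph{typical} if its probability is at least $1-Ke^{-n/K}$. Fix a small $\eta>0$.

For an integer $L$, let $\Sigma$ be the set of $x\in(L^{-1}\mathbb Z\cap[-L,L])^n$ with $\opnorm{x}_p\le1$. Clipping and rounding toward zero sends any $x$ with $\opnorm{x}_p\le1$ into $\Sigma$, and moves it by at most $L^{1-p/2}+L^{-1}$ in $\opnorm{\cdot}_2$. Typically, $G_n$ has operator norm at most $3\sqrt n$, and $|\gp_{n,p}-\gp_p|\le\eta$ by Gaussian concentration. So we can fix $L$, and then $\beta\ge1$, such that a sample $x$ from the Gibbs measure proportional to $e^{\beta nH_n}$ on $\Sigma$ typically satisfies
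\begin{equation}\label{sample}
\sqrt2H_n(x)\ge\gp_p-3\eta.
\end{equation}

Let $G,G'$ be two copies of $G_n$ with entrywise correlation $\varrho\in[0,1]$. Let $x,x'$ be conditionally independent samples from their Gibbs measures, and put $Q=\la x,x'\ra/n\in[-1,1]$. For a tuple $\mathbf i=(i_1,\dots,i_k)$, let $g_{\mathbf i}(G)$ be the Gibbs mean of $x_{i_1}\cdots x_{i_k}$. Then
\[
v_k(\varrho):=\e Q^k=n^{-k}\sum_{\mathbf i}\e g_{\mathbf i}(G)g_{\mathbf i}(G').
\]
By the Hermite expansion, $v_k$ is a power series with nonnegative coefficients, and the form $(g,g')\mapsto\e g(G)g'(G')$ is positive semidefinite. Moreover,
\[
v_k'(\varrho)=n^{-k}\sum_{\mathbf i,a,b}\e\,\partial_{ab}g_{\mathbf i}(G)\,\partial_{ab}g_{\mathbf i}(G'),\qquad\partial_{ab}g_{\mathbf i}=\frac\beta{\sqrt{2n}}(g_{\mathbf iab}-g_{\mathbf i}g_{ab}).
\]
For even $k$, it follows that
\[
v_k'\le\beta^2n\bigl(v_{k+2}+\e\bigl[\e(Q^k|G,G')\,\e(Q^2|G,G')\bigr]\bigr)\le2\beta^2n\,v_{k+2}.
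\]
Hence $\Lambda(\varrho,s)=\e e^{snQ^2}$ satisfies $\partial_\varrho\Lambda\le2\beta^2\partial_s\Lambda$ for $s\ge0$, and so $\Lambda(\varrho,s)\le\Lambda(0,s+2\beta^2\varrho)$.

At $\varrho=0$, the samples are independent, and their law is invariant under sign changes of the coordinates. So $\sqrt nQ$ is $L^4$-subgaussian, and $\Lambda(0,1/(4L^4))\le2$. With $s=1/(8L^4)$ and $\varrho_0=s/(2\beta^2)$, we get $\Lambda(\varrho_0,s)\le2$, and thus $v_{2k}(\varrho_0)\le2(k/(sn))^k$. For $\varrho=\varrho_0^\alpha$ with $0<\alpha<1$, H\"older's inequality for the power series gives $v_{2k}(\varrho)\le v_{2k}(\varrho_0)^\alpha$. Taking $k=\lfloor\kappa n\rfloor$ with $\kappa>0$ small,
\begin{equation}\label{chaos}
\p(|Q|>\eta)\le2\bigl(\eta^{-2}(\kappa/s)^\alpha\bigr)^k\le2e^{-k}.
\end{equation}

Let $G^i=\sqrt\varrho\,G_n+\sqrt{1-\varrho}\,\tilde G^i$, where the $\tilde G^i$ are independent copies of $G_n$. Let $x^i$ be conditionally independent Gibbs samples for the $G^i$. Fix $\varrho<1$ so close to $1$ that $G^i-G_n$ typically has operator norm at most $\eta\sqrt n$. By \eqref{sample}, \eqref{chaos} and a union bound, there is $c>0$ such that typically, for all distinct $i,j\le e^{cn}$,
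\[
\sqrt2H_n(x^i)\ge\gp_p-4\eta,\qquad|\la x^i,x^j\ra|\le\eta n.
\]
The first inequality bounds $\opnorm{x^i}_2$ below by a constant depending only on $p$. For small $\eta$, the vectors $x^i/\|x^i\|_p$ have the required properties.\qed

\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item Prove that $\gamma_p$ is strictly increasing on all of $[0,1)$ for $2<p<p_0$. This would make Theorem \ref{thm3} unconditional for every $p>2$. For such $p$ and for $t$ away from $1$, the corner and the smooth part of $f_\lambda$ both contribute to \eqref{bad} at leading order, so the rescaling of Section \ref{sec:thm2} does not separate them.
\item Determine whether $\gamma_p(t)\sqrt{1-t}$ converges as $t\uparrow1$, and how the limit depends on $p$.
\end{enumerate}

\appendix

\section{Proof of Lemma \ref{reg}}\label{app}

\noindent{\bf Preservation of $\mathcal K$.} For $m\in\R$, let $\mathcal T_{m,s}h(x)=m^{-1}\log\e e^{mh(x+\sqrt sz)}$, read as $\e h(x+\sqrt sz)$ when $m=0$. If $h\in\mathcal K$ is regular, then $v=\mathcal T_{m,s}h$ has bounded derivatives of positive order, and
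\[
\bigl(\partial_s-\tfrac12\partial_{xx}-mv'\partial_x\bigr)v''=mv''v'',\qquad\bigl(\partial_s-\tfrac12\partial_{xx}-mv'\partial_x\bigr)v'''=3mv''v'''.
\]
The maximum principle gives $v''\ge0$ on $\R$ and $v'''\le0$ on $[0,\infty)$; this argument goes back to \cite{EN}. By approximation, $\mathcal T_{m,s}h\in\mathcal K$ whenever $h$ is admissible, or $h\in\mathcal K$ and $m<0$.

\smallskip
\noindent{\bf Step functions.} If $\gamma$ is a step function, $\Phi$ is obtained from $f$ by composing operators $\mathcal T_{m,s}$. So $\Phi(t,\cdot)\in\mathcal K$, and it is smooth for $t<1$. By \cite[Lemma B.2]{CS}, $|B|\le K_\gamma(1+|x|^\alpha)$ with a constant that may depend on $\gamma$. Thus $X$ is well defined.

By Tanaka's formula, $|X|$ is a Brownian motion plus a nondecreasing process. It therefore dominates a reflected Brownian motion. This proves \eqref{smallball} and $X_1\ne0$.

The process $B(s,X_s)$ is a martingale ending at $f'(X_1)$. Hence
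\[
\e_{t,x}|X_1|\le|x|+1+K_0\bigl(1+(\e_{t,x}|X_1|)^\alpha\bigr)\int_0^1\gamma.
\]
So $\e_{t,x}|X_1|\le K(1+|x|)$ and $|B|\le K(1+|x|^\alpha)$, with $K$ as in the statement. Gronwall's inequality then bounds $\sup|X|$.

On an interval where $\gamma=m$, the transition density of $X$ from $(s,x)$ to $(t,y)$ is the heat kernel multiplied by $e^{m(\Phi(t,y)-\Phi(s,x))}$. So $U_t=\mathcal T_{-1,t-s}U_s$ there. On the first interval, $U_t$ is $x^2/(2t)$ plus a constant. At a jump of $\gamma$ of size $\delta$, $U_t$ increases by $\delta\Phi(t,\cdot)$. Thus $U_t\in\mathcal K$.

\smallskip
\noindent{\bf Passage to the limit.} For two sets of step data, It\^o's formula along $X$ shows that $\Phi-\tilde\Phi$ has drift $\frac12\gamma(B-\tilde B)^2+\frac12(\tilde\gamma-\gamma)\tilde B^2$. Hence
\[
(\Phi-\tilde\Phi)(t,x)\le\e_{t,x}(f-\tilde f)(X_1)+K(1+x^2)\int_0^1|\gamma-\tilde\gamma|.
\]
This bound and its symmetric version define $\Phi$ for $\gamma\in\mathcal U$ and give the first assertion of $(ii)$.

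For $k\ge1$, the function $v=\partial_x^k\Phi$ solves $\partial_tv+\frac12v''+\gamma Bv'=h$, where $h$ is $\gamma$ times a polynomial in the derivatives of $\Phi$ of orders $2,\dots,k$. Since $\gamma(t)\le(1-t)^{-1}\int_0^1\gamma$, induction with \eqref{grad} bounds all $x$-derivatives polynomially, uniformly in the approximation and locally uniformly in $t<1$. The equation then bounds their time derivatives. The Arzel\`a-Ascoli theorem gives the regularity in $(i)$ and the rest of $(ii)$.

The drift is locally Lipschitz for $t<1$ and bounded by $K\gamma(t)(1+|x|)$. So the diffusion exists, is unique, and is the uniform limit of the approximating diffusions. The arguments for \eqref{smallball} and $X_1\ne0$ apply unchanged. Also, $C(t,x)\ge\e_{t,x}C(s,X_s)>0$ for $t<s<1$, since $X_s$ has full support and $\Phi(s,\cdot)\ge f$ is not constant. Finally, approximate $\gamma$ by step functions that agree with it at $t$. The form of the density of $X_t$ passes to the limit by Lemma \ref{compact}, the limit $\delta_0$ being excluded by \eqref{smallball}.\qed

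\begin{thebibliography}{99}

\bibitem{AC}
A.~Auffinger and W.-K. Chen.
\newblock The Parisi formula has a unique minimizer.
\newblock {\em Comm. Math. Phys.}, 335(3):1429--1444, 2015.

\bibitem{ACZ}
A.~Auffinger, W.-K. Chen, and Q.~Zeng.
\newblock The SK model is infinite step replica symmetry breaking at zero temperature.
\newblock {\em Comm. Pure Appl. Math.}, 73(5):921--943, 2020.

\bibitem{Cha}
S.~Chatterjee.
\newblock Disorder chaos and multiple valleys in spin glasses.
\newblock {\em arXiv:0907.3381}, 2009.

\bibitem{HBC}
H.-B. Chen.
\newblock FRSB in the SK spin glass: convergence to full-interval support at zero temperature.
\newblock {\em arXiv:2607.18032}, 2026.

\bibitem{CGKLM}
H.-B. Chen, A.~Guionnet, J.~Ko, B.~Lacroix-A-Chez-Toine, and J.-C. Mourrat.
\newblock One-sided large deviations for the ground-state energy of spin glasses.
\newblock {\em arXiv:2603.06368}, 2026.

\bibitem{CHL}
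W.-K. Chen, M.~Handschy, and G.~Lerman.
\newblock On the energy landscape of the mixed even $p$-spin model.
\newblock {\em Probab. Theory Related Fields}, 171(1-2):53--95, 2018.

\bibitem{CS}
W.-K. Chen and A.~Sen.
\newblock On $\ell_p$-Gaussian-Grothendieck problem.
\newblock {\em arXiv:2012.09343}, 2020.

\bibitem{Dom}
T.~Dominguez.
\newblock The $\ell^p$-Gaussian-Grothendieck problem with vector spins.
\newblock {\em arXiv:2112.05709}, 2021.

\bibitem{EMS}
A.~El~Alaoui, A.~Montanari, and M.~Sellke.
\newblock Optimization of mean-field spin glasses.
\newblock {\em arXiv:2001.00904}, 2020.

\bibitem{EN}
R.~Ellis and C.~Newman.
\newblock Extensions of the maximum principle: exponential preservation by the heat equation.
\newblock {\em J. Differential Equations}, 30:365--379, 1978.

\bibitem{GRSW}
V.~Guruswami, P.~Raghavendra, R.~Saket, and Y.~Wu.
\newblock Bypassing UGC from some optimal geometric inapproximability results.
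\newblock In {\em Proceedings of the 23rd ACM-SIAM Symposium on Discrete Algorithms}, pages 699--717, 2012.

\bibitem{KNS}
G.~Kindler, A.~Naor, and G.~Schechtman.
\newblock The UGC hardness threshold of the $L_p$ Grothendieck problem.
\newblock {\em Math. Oper. Res.}, 35(2):267--283, 2010.

\bibitem{Lie}
G.~Lieberman.
\newblock {\em Second order parabolic differential equations}.
\newblock World Scientific, 1996.

\bibitem{Lop}
P.~Lopatto.
\newblock Full replica symmetry breaking in the Sherrington-Kirkpatrick model.
\newblock {\em arXiv:2607.11756}, 2026.

\bibitem{Mon}
A.~Montanari.
\newblock Optimization of the Sherrington-Kirkpatrick Hamiltonian.
\newblock {\em arXiv:1812.10897}, 2018.

\bibitem{Mou}
J.-C. Mourrat.
\newblock Un-inverting the Parisi formula.
\newblock {\em arXiv:2308.10715}, 2023.

\bibitem{OAI}
OpenAI.
\newblock Full support of the zero-temperature Sherrington-Kirkpatrick order parameter.
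\newblock Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{RX}
K.~Ramanan and X.~Xie.
\newblock The $\ell_r$-L\'evy-Grothendieck problem and $r\to p$ norms of L\'evy matrices.
\newblock {\em arXiv:2404.18299}, 2024.

\bibitem{SS}
M.~Sawhney and M.~Sellke.
\newblock Free energy universality of spherical spin glasses.
\newblock {\em arXiv:2408.13701}, 2024.

\end{thebibliography}

\end{document}
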